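\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\td}[1]{\tilde{#1}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\bd}{\partial}
\newcommand{\reg}{{\mathrm{reg}}}
\newcommand{\Pm}{P_{\bar m}}
\newcommand{\Pn}{P_{\bar n}}
\newcommand{\Pt}{P_{\bar t}}
\newcommand{\Pp}{P_{\bar p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The symmetric signature of a Witt space by integration}
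\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Friedman and McClure attached a symmetric signature in $L^n(F[\pi])$ to every
Witt space over $B\pi$, and more generally to every global $F$-Witt map, and
showed that it behaves like Mi\v{s}\v{c}enko's invariant. We give a short proof
of their theorem, over any field $F$. The symmetric structure comes from a
dimension count. Finiteness and duality over the group ring come from the
skeleton filtration.
\end{abstract}

\tableofcontents

\section{Introduction}

A closed oriented $n$-manifold with a map to $B\pi$ has a symmetric signature
in $L^n(\Z[\pi])$. This invariant, due to Mi\v{s}\v{c}enko, records Poincar\'e
duality on the induced cover together with all the higher homotopies expressing
its symmetry \cite{Ra80,Ra92}. Friedman and McClure \cite{FM} used intersection
chains to extend it, with coefficients in a field $F$, to Siegel's Witt spaces
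\cite{Si}.

Their hypothesis is weaker than the Witt condition. Let $X$ be a compact
oriented stratified PL pseudomanifold, possibly with boundary, and let $\td X$
be the cover induced by $f:X\to B\pi$. We call $f$ a \emph{global $F$-Witt map}
if the natural map between the two middle-perversity groups
\[
I^{\bar m}H_*(\td X;F)\to I^{\bar n}H_*(\td X;F)
\]
is an isomorphism. This holds for every $f$ when $X$ is an $F$-Witt space. Our
aim is to give a simpler proof of the main result of \cite{FM}, which occupies
Sections 5.4 and 5.5 of that paper.

\begin{theorem}[Friedman--McClure]\label{main}
A global $F$-Witt map $f:X\to B\pi$, with $X$ closed of dimension $n$,
determines up to homotopy equivalence an $n$-dimensional symmetric Poincar\'e
complex over $F[\pi]$ with homology $I^{\bar n}H_*(\td X;F)$. Its class
$\sigma(f)\in L^n(F[\pi])$ has the following properties.
\begin{enumerate}
\item If $X$ is a manifold, $\sigma(f)$ is Mi\v{s}\v{c}enko's symmetric
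signature with coefficients in $F$.
\item If $4\mid n$, or if $n$ is even and $F$ has characteristic $2$, the map
$L^n(F[\pi])\to L^n(F)\to W(F)$ sends $\sigma(f)$ to the Witt class of the
intersection form of $X$.
\item $\sigma$ is additive for disjoint unions.
\item If $f':Y\to B\pi'$ is a global $F$-Witt map with $Y$ closed, then so is
$f\times f'$, and $\sigma(f\times f')=\sigma(f)\cdot\sigma(f')$.
\item Let $Y$ be closed and let $g:Y\to X$ be an orientation-preserving
homeomorphism (not necessarily PL or stratified) or stratified homotopy
equivalence. Then $fg$ is a global $F$-Witt map and $\sigma(fg)=\sigma(f)$.
\item The restriction of a global $F$-Witt map to the boundary of its domain is
a global $F$-Witt map with symmetric signature zero.
\item If $F=\Q$ and $X$ is a smoothly stratified Witt space, the image of
$\sigma(f)$ in $K_*(C^*_r\pi)\otimes\Q$ is the signature index class of
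\cite{ALMP}.
\end{enumerate}
\end{theorem}

The obstacle is that intersection chains have no Alexander--Whitney diagonal.
In \cite{FM} one is manufactured from a K\"unneth theorem with two perversities.
Duality for the resulting cap product is then proved by induction over the
strata, and finiteness over $F[\pi]$ is derived from a delicate subdivision
argument.

We observe that no product is needed. It is enough to be able to
\emph{integrate} the tensor product of two cochains. Along a stratum of
codimension $c$, the lower middle Deligne sheaf has stalk cohomology in degrees
at most $(c-2)/2$. So its homotopy symmetric square has stalk cohomology in
degrees at most $c-2$, and the stratum contributes nothing to the cohomology of
this square above degree
\[
(n-c)+(c-2)=n-2.
\]
Hence integration over the regular part extends uniquely to $X$. This produces
the pairing and all its higher symmetries at once. Uniqueness then reduces the
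comparisons in Theorem \ref{main} to statements about orientations of manifolds.
The group ring causes little trouble: if we use soft sheaves, the compactly
supported sections over $\td X$ have a finite filtration whose layers are
induced from complexes of vector spaces.

Several ingredients come from earlier work. Goresky and MacPherson \cite{GM}
extended pairings from the regular part by a degree argument, and Goresky
\cite{Go} did the same for cup-$i$ products in order to define Steenrod squares.
Our dimension count is a dual form of that idea. Liu \cite{Liu} uses a related
degree argument for rational chains at isolated singularities. The plan of
passing from self-dual sheaves to $L$-theory appears in the announcement
\cite{CSW}, in Eppelmann's thesis \cite{Ep} (in which \cite{FM} reports gaps),
and, for commutative rings containing $1/2$, in Woolf \cite{Wo}. Proposition
\ref{filtration} is an instance of the principle that assembly commutes with
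duality \cite{RW,Ra92,Lu}. What we add is the way of combining these ideas into
a short complete proof, which covers characteristic $2$, global Witt maps, and
both invariance statements. The later work \cite{BLM} on the $L$-homology
fundamental class follows the method of \cite{FM}.

\medskip

The paper is organized as follows. Section \ref{background} lists the classical
facts that we use. Section \ref{integration} constructs the integral, and
Section \ref{duality} proves finiteness and duality over $F[\pi]$. Section
\ref{signature} defines $\sigma(f)$ and completes the proof of Theorem
\ref{main}. Section \ref{comparison}, on which nothing else depends, shows that
the particular complex written down in \cite{FM} is a symmetric Poincar\'e
complex representing $\sigma(f)$. Thus the two invariants agree integrally.

\begin{remark}
We assume no result of \cite{FM}. We do assume the local Verdier duality of
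Deligne sheaves from \cite{GM}, which involves neither group rings nor symmetric
structures. The cap product duality theorem \cite[Theorem 4.1]{FM} is a tool
stated there for all perversities and for topological pseudomanifolds. We bypass
it and do not reprove it in that generality. Theorem \ref{universal} takes its
place.
\end{remark}

\section{Conventions and classical background}\label{background}

\paragraph{Algebra and signs.}
We write $R=F[\pi]$. Unmarked tensor products are over $F$, a star denotes the
$F$-linear dual, and a subscript $\pi$ denotes coinvariants. Complexes are
graded cohomologically and signs follow the Koszul rule. A complex of
$R$-modules is \emph{homotopy finite} if it is chain homotopy equivalent to a
bounded complex of finitely generated free modules. This property is preserved
by mapping cones, hence by degreewise split extensions. A quasi-isomorphism
between homotopy finite complexes is a chain homotopy equivalence.

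Let $\varepsilon:W\to F$ be the standard free resolution over $F[\Z/2]$, placed
in degrees $\le0$, with generator $e\in W^0$. For a complex $E$ of vector spaces
or of sheaves, the \emph{homotopy symmetric square} is
\[
\Sq E=W\otimes_{F[\Z/2]}(E\otimes E).
\]
This functor preserves quasi-isomorphisms and commutes with pullback of sheaves.

\paragraph{Spaces.}
A \emph{pseudomanifold} is an oriented stratified PL pseudomanifold without
strata of codimension one, possibly with a collared boundary. It is
\emph{closed} if it is compact and has no boundary. We write $X^\circ=X-\bd X$
and $X_\reg$ for the union of the regular strata. In our triangulations each
open simplex lies in one stratum. A map is \emph{stratified} if it takes each
stratum into a stratum of the same codimension. Stratified homotopy equivalences
are defined using stratified maps and homotopies.

Until Section \ref{comparison} all perversities are classical. For $c\ge2$,
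\[
\bar m(c)=\lfloor (c-2)/2\rfloor,\qquad \bar n(c)=\lceil (c-2)/2\rceil,\qquad
\bar t(c)=c-2,
\]
and every perversity is $0$ in codimension $0$.

\paragraph{Sheaves.}
Sheaves are sheaves of $F$-vector spaces, and \emph{soft} means $c$-soft. A sheaf
keeps its name when pulled back to a subspace or a cover. We use the following
standard facts, valid on finite-dimensional locally compact spaces
\cite[Sections 2.5 and 3.1]{KS}. Flabby sheaves are soft. Softness is a local
property and is preserved by restriction to locally closed sets, by direct sums,
and by tensoring with any sheaf. If $S$ is soft and $Z$ is closed, then
\begin{equation}\label{soft}
0\to\Gamma_c(X-Z;S)\to\Gamma_c(X;S)\to\Gamma_c(Z;S)\to0
\end{equation}
is exact. Since $\Gamma_c$ has finite cohomological dimension, hypercohomology
$\HH_c^*$ is computed by soft resolutions even for unbounded complexes.

For any sheaf $A$ on $X$, summation over the sheets gives a natural map
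$\tr:\Gamma_c(\td X;A)\to\Gamma_c(X;A)$.

\paragraph{Deligne sheaves.}
Let $X$ have dimension $n$. Let $U_c$ be the union of the strata of codimension
less than $c$, and let $j_c:U_c\to U_{c+1}$ be the inclusion. The Deligne sheaf
is the object
\[
\Pp=\Pp(X)=\tau_{\le\bar p(n)}Rj_{n*}\cdots\tau_{\le\bar p(2)}Rj_{2*}F_{X_\reg}
\]
of the derived category. Its formation commutes with passage to open sets,
covers, and products with an interval. Because of the collar, it restricts on
$\bd X$ to $\Pp(\bd X)$. We need four facts.

\begin{itemize}
\item[(D1)] The cohomology sheaves of $\Pp$ are locally constant of finite rank
on each stratum. If $\bd X=\emptyset$, the orientation identifies $\Pp$ with the
sheaf of intersection chains, so that
$\HH_c^k(X;\Pp)\cong I^{\bar p}H_{n-k}(X;F)$. See \cite[Section 3]{GM}, and
\cite{Fr07} for singular chains.

\item[(D2)] For a complex $S$ of soft sheaves, the formula
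\[
S^\vee(V)=\Hom_F(\Gamma_c(V;S),F[-n])
\]
defines a complex of flabby sheaves, the shifted Verdier dual. If
$\bd X=\emptyset$ and $S\cong\Pp$, then $S^\vee\cong P_{\bar t-\bar p}$ by an
isomorphism which over $X_\reg$ takes the orientation to $1$. See
\cite[Section 5.3]{GM} or \cite[V.9]{Bo}.

\item[(D3)] The Deligne sheaves of two topological stratifications of a
pseudomanifold without boundary are isomorphic, by an isomorphism which is the
identity where both are regular. See \cite[Section 4]{GM} or \cite[V.4]{Bo}.

\item[(D4)] For closed $X$ and $Y$ there is an isomorphism
$\Pm(X)\boxtimes\Pm(Y)\cong\Pm(X\times Y)$ which is the identity on the regular
part. This holds for every perversity with
$0\le\bar p(a+b)-\bar p(a)-\bar p(b)\le2$ \cite{CGJ}. It is used only for the
product formula.
\end{itemize}

The next lemma is also standard.

\begin{lemma}\label{extension}
Let $A$ be a bounded below complex such that $\cH^k(A)$ vanishes on the strata
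of codimension $c$ whenever $k>\bar p(c)$. Then every morphism
$A|_{X_\reg}\to F$ in the derived category extends uniquely to a morphism
$A\to\Pp$.
\end{lemma}

\begin{proof}
The restriction $A'$ of $A$ to $U_{c+1}$ has no cohomology above degree
$\bar p(c)$. So for any complex $B$ on $U_c$ we have
$\Hom(A',\tau_{\le\bar p(c)}Rj_{c*}B)=\Hom(A',Rj_{c*}B)=\Hom(j_c^*A',B)$. Now use
induction on $c$.
\end{proof}

In particular, just one morphism $\Pm\to\Pn$ is the identity on $X_\reg$. Under
(D1) it must be the inclusion of intersection chains, so it induces the natural
map $I^{\bar m}H_*\to I^{\bar n}H_*$.

\section{Integration on a pseudomanifold}\label{integration}

In this section $X$ has dimension $n$ and no boundary. It need not be compact.

\begin{definition}
An \emph{integrable complex} is a complex of sheaves $A$ on $X$, with an
identification $\cH^0(A)|_{X_\reg}=F$, such that $\cH^k(A)$ vanishes on $X_\reg$
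for $k>0$, and on the singular strata of codimension $c$ for $k>c-2$. A
\emph{morphism} of integrable complexes is a morphism in the derived category
which respects the identifications.
\end{definition}

The constant sheaf and $\Pt$ are integrable. If $S\cong\Pm$, then $S\otimes S$
and $\Sq S$ are integrable, because $2\bar m(c)\le c-2$ and $W$ lies in degrees
$\le0$.

\begin{lemma}\label{count}
If $A$ is integrable, both of the maps
\[
H_c^n(X_\reg;F)\longleftarrow\HH_c^n(X_\reg;A)\longrightarrow\HH_c^n(X;A)
\]
are isomorphisms.
\end{lemma}

\begin{proof}
On a manifold $M\subset X$, the spectral sequence
$H^i_c(M;\cH^kA)\Rightarrow\HH_c^{i+k}(M;A)$ lies in the strip $0\le i\le\dim M$.
Taking $M=X_\reg$ gives the first isomorphism. If $M$ is the union of the
singular strata of codimension $c$, we get $\HH_c^j(M;A)=0$ for
$j>(n-c)+(c-2)=n-2$. By the long exact sequences arising from \eqref{soft}, the
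same vanishing holds for $X-X_\reg$. One more such sequence gives the second
isomorphism.
\end{proof}

The orientation gives a functional $H_c^n(X_\reg;F)\to F$, and hence a functional
\[
\textstyle\int:\HH_c^n(X;A)\to F.
\]
It is preserved by morphisms of integrable complexes.

\begin{definition}
An \emph{integral} for $A$ is a chain map $I:\Gamma_c(X;A)\to F[-n]$ which
induces the composite $H^n\Gamma_c(X;A)\to\HH_c^n(X;A)\xrightarrow{\int}F$.
\end{definition}

Over a field, homotopy classes of chain maps to $F[-n]$ correspond to functionals
on $H^n$. This gives:

\begin{corollary}\label{unique}
Every integrable complex has an integral, unique up to chain homotopy. If a
chain map $A\to A'$ is a morphism of integrable complexes, it pulls integrals
back to integrals. \qed
\end{corollary}

\section{Finiteness and universal duality}\label{duality}

Let $X$ be a compact $n$-dimensional pseudomanifold, possibly with boundary, and
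let $f:X\to B\pi$ be any map. Choose a bounded below complex $S$ of soft sheaves
representing $\Pm$, and put
\[
E=\Gamma_c(\td X;S).
\]

For a complex $M$ of $R$-modules, let $M^\dagger\subset M^*$ consist of those
$\lambda$ such that, for each $y$, we have $\lambda(gy)=0$ for almost all
$g\in\pi$. The usual formula $y\mapsto\sum_g\lambda(g^{-1}y)g$ identifies
$M^\dagger$ with $\Hom_R(M,R)$.

The construction of $S^\vee$ is local, so a section of $S^\vee$ over $\td X$ is
a functional on $E$. By \eqref{soft}, it is supported in a compact set $K$
exactly when it factors through $\Gamma(K;S)$. Only finitely many translates of
a compact set meet $K$. Therefore
\begin{equation}\label{inclusion}
\Gamma_c(\td X;S^\vee)\subset E^\dagger[-n].
\end{equation}

\begin{proposition}\label{filtration}
\begin{enumerate}
\item $E$ is homotopy finite over $R$.
\item The map $\tr$ induces an isomorphism $E_\pi\cong\Gamma(X;S)$.
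\item The inclusion \eqref{inclusion} is a quasi-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Triangulate $X$, and let $M_k$ be the sum of the complexes $\Gamma_c(s;S)$ over
the open $k$-simplices $s$. The cohomology sheaves of $S$ are constant of finite
rank on each $s$. So $M_k$ is chain homotopy equivalent to a finite-dimensional
graded vector space.

Let $E_k$ be the complex of compactly supported sections of $S$ over the
$k$-skeleton of $\td X$. The cover is trivial over each simplex, so \eqref{soft}
gives an exact sequence
\begin{equation}\label{layers}
0\to R\otimes M_k\to E_k\to E_{k-1}\to0.
\end{equation}
By induction on $k$, this sequence is degreewise split and $E_k$ is degreewise
free and homotopy finite. This proves part 1. For part 2, take coinvariants in
\eqref{layers} and compare with the corresponding sequence for $X$.

For part 3, let $E_k^c\subset E_k^\dagger$ consist of the functionals that factor
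through $\Gamma(K;S)$ for some finite subcomplex $K$ of the $k$-skeleton.
Consider the diagram of inclusions
\[
\begin{CD}
0@>>>E_{k-1}^c@>>>E_k^c@>>>R\otimes M_k^*@>>>0\\
@. @VVV @VVV @VVV\\
0@>>>E_{k-1}^\dagger@>>>E_k^\dagger@>>>\Hom_F(M_k,R)@>>>0.
\end{CD}
\]
The lower row is exact because \eqref{layers} is degreewise split. The upper row
is exact because it is the union over $K$ of the duals of the sequences
\eqref{soft} for $K$ and its $(k-1)$-skeleton. The right vertical map is a
quasi-isomorphism, since $M_k$ is finite-dimensional up to homotopy. Induction
and the five lemma finish the proof.
\end{proof}

Let $I$ be an integral for $\Sq S$ on $X^\circ$. Define a chain map
\[
\mathcal D:\Gamma_c(\td X^\circ;S)\to E^\dagger[-n],\qquad
\mathcal D(x)(y)=I\bigl(\tr(e\otimes x\otimes y)\bigr).
\]
Here $e\otimes x\otimes y$ is regarded as a section of $\Sq S$ with compact
support in $\td X^\circ$.

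\begin{theorem}[Universal Poincar\'e--Lefschetz duality]\label{universal}
The map induced by $\mathcal D$ in degree $k$ is isomorphic to the natural map
$I^{\bar m}H_{n-k}(\td X;F)\to I^{\bar n}H_{n-k}(\td X;F)$. In particular,
$\mathcal D$ is a quasi-isomorphism if and only if $f$ is a global $F$-Witt map.
\end{theorem}

\begin{proof}
For $V$ open in $X^\circ$, $x\in\Gamma(V;S)$ and $y\in\Gamma_c(V;S)$, put
$\rho(x)(y)=I(e\otimes x\otimes y)$. This defines a chain map of sheaves
$\rho:S\to S^\vee$ over $X^\circ$, and $\mathcal D$ is the composite
\[
\Gamma_c(\td X^\circ;S)\xrightarrow{\rho}\Gamma_c(\td X^\circ;S^\vee)
\hookrightarrow\Gamma_c(\td X;S^\vee)\hookrightarrow E^\dagger[-n].
\]
Indeed, the two agree on any $y$ supported in a single sheet, and such $y$ span
$E$ by softness.

The third map is a quasi-isomorphism by Proposition \ref{filtration}. For the
second, note that a boundary point has a basis of collar neighborhoods
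$V\times[0,\delta)$. On these $\Pm$ is pulled back from $V$, and
$H_c^*([0,\delta);F)=0$, so $\HH_c^*(V\times[0,\delta);S)=0$. Thus $S^\vee$ has
acyclic stalks along $\bd X$, and the second map is a quasi-isomorphism by
\eqref{soft}.

It remains to identify $\rho$. On a small ball $V\subset X^\circ_\reg$, choose a
cocycle $u\in\Gamma(V;S^0)$ representing $1$. Then $y\mapsto e\otimes u\otimes y$
is a morphism $S|_V\to\Sq S|_V$ of integrable complexes, so $\rho(u)$ induces the
orientation $H_c^n(V;F)\to F$. By (D2), $\rho$ is therefore a morphism
$\Pm\to\Pn$ which is the identity on the regular part. By Lemma \ref{extension}
and (D1), it induces the natural map on the intersection homology of
$\td X^\circ$. The collar identifies this with the natural map for $\td X$.
\end{proof}

\section{The symmetric signature}\label{signature}

Section \ref{forms} restates Ranicki's definitions in terms of cochains. We
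define the invariant in Section \ref{definition} and check its properties in
Section \ref{properties}.

\subsection{Symmetric complexes as forms}\label{forms}

Let $E$ be a complex of $R$-modules. Call a linear map $\beta$ defined on $\Sq E$
\emph{proper} if it is invariant under the diagonal action of $\pi$ and if, for
all $w,x,y$, we have $\beta(w\otimes x\otimes gy)=0$ for almost all $g\in\pi$. We
use the same word for maps defined on $E\otimes E$. An $n$-dimensional
\emph{form} on $E$ is a proper chain map $\beta:\Sq E\to F[-n]$. Homotopies
between forms are also required to be proper. The form is \emph{nondegenerate}
if its adjoint
\[
E\to E^\dagger[-n],\qquad x\mapsto\beta(e\otimes x\otimes-),
\]
is a quasi-isomorphism.

Suppose that $E$ is homotopy finite. Then so is $C=E^\dagger$, and
$C^\dagger\simeq E$. The formula
$\lambda\otimes\lambda'\mapsto\sum_g g\lambda\otimes g\lambda'$ gives a
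$\Z/2$-equivariant map from $(C\otimes C)_\pi$ to the complex of proper
functionals on $E\otimes E$. It is an isomorphism for $E$ finite and free, and
hence a quasi-isomorphism for $E$ homotopy finite. Applying
$\Hom_{F[\Z/2]}(W,-)$, we see that homotopy classes of forms on $E$ correspond
to homotopy classes of symmetric structures $\phi:W\to(C\otimes C)_\pi$ in the
sense of \cite[Section 1]{Ra92}. The adjoint corresponds, up to homotopy, to the
slant product with $\phi(e)$.

A nondegenerate form therefore determines a symmetric Poincar\'e complex and a
class in $L^n(R)$. The class is unchanged by a homotopy of the form, and by
pullback along a chain homotopy equivalence \cite[Proposition 1.13]{Ra92}.

The same correspondence applies to pairs. Let $r:E\to E'$ be a surjection of
homotopy finite complexes and $\beta'$ an $(n-1)$-dimensional form on $E'$. A
proper functional $B$ on $(\Sq E)^n$ with $B\circ d=\beta'\circ\Sq r$ makes
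$r^\dagger$ a symmetric pair. This pair is Poincar\'e when
\begin{equation}\label{pair}
\ker r\to E^\dagger[-n],\qquad x\mapsto B(e\otimes x\otimes-),
\end{equation}
is a quasi-isomorphism. In that case $\beta'$ is the boundary of a Poincar\'e
pair, so it is nondegenerate and has class zero.

\subsection{Definition of the invariant}\label{definition}

Let $X$ be closed of dimension $n$, and let $f:X\to B\pi$ be a map. A
\emph{model} is a bounded below complex $S$, identified with $\Pm$ in the derived
category, such that $E(S)=\Gamma_c(\td X;S)$ is homotopy finite and the map
$H^*E(S)\to\HH_c^*(\td X;S)$ is an isomorphism. By Proposition \ref{filtration},
every soft representative is a model. Define
\[
\mu:\Sq E(S)\to\Gamma(X;\Sq S),\qquad
\mu(w\otimes x\otimes y)=\tr(w\otimes x\otimes y).
\]
This chain map is natural in $S$. It is proper, since $x$ and $gy$ have disjoint
supports for almost all $g$. An integral $I$ for $\Sq S$ thus gives a form
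\[
\beta=I\circ\mu\quad\text{on }E(S).
\]

\begin{proposition}\label{welldefined}
Up to homotopy equivalence, $(E(S),\beta)$ is independent of $S$ and $I$. It is
nondegenerate if and only if $f$ is a global $F$-Witt map. The homology of
$E(S)^\dagger$ is $I^{\bar n}H_*(\td X;F)$.
\end{proposition}

\begin{proof}
A homotopy between two integrals, composed with $\mu$, is a proper homotopy. Any
model $S$ has a quasi-isomorphism to a fixed injective resolution $J$ of $\Pm$,
compatible with the identifications. By Corollary \ref{unique} we may use for
$\Sq S$ the pullback of an integral for $\Sq J$. Then $E(S)\to E(J)$ is a chain
homotopy equivalence which preserves the forms. The other assertions are Theorem
\ref{universal} for $J$.
\end{proof}

\begin{definition}
For a global $F$-Witt map $f$, the \emph{symmetric signature}
$\sigma(f)\in L^n(R)$ is the class of $(E(S),\beta)$.
\end{definition}

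\subsection{Properties of the invariant}\label{properties}

Part 3 of Theorem \ref{main} is clear, since a disjoint union gives an orthogonal
sum of forms. We take the other parts in order. In most cases the proof consists
of exhibiting a convenient integral.

\begin{proposition}\label{manifold}
If $X$ is a manifold, then $\sigma(f)$ is Mi\v{s}\v{c}enko's symmetric signature.
\end{proposition}

\begin{proof}
By (D3), $\Pm$ is the constant sheaf. Triangulate $X$ and order the vertices. For
a simplex $s$, let $D(s)$ be its dual cone, that is, the intersection of the
closed barycentric stars of its vertices. Let
\[
S^k=\bigoplus_{\dim s=k}F_{D(s)},
\]
with the simplicial coboundary. This is the \v{C}ech resolution of the constant
sheaf for the cover by closed barycentric stars. Its stalk at a point is the
cochain complex of the largest simplex whose dual cone contains that point. The
cones are compact and contractible, so $S$ is a model. The complex $E(S)$
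consists of the finite simplicial cochains on $\td X$, and $E(S)^\dagger$ is the
simplicial chain complex.

The cup-$i$ products $x\smile_w y$, which are dual to the extended
Alexander--Whitney map, commute with restriction to faces. So they define a
morphism $\Sq S\to S$ of integrable complexes. Evaluation on the fundamental
cycle is an integral for $S$, and it pulls back to an integral for $\Sq S$. With
this choice,
\[
\beta(w\otimes x\otimes y)=\langle\tr(x\smile_w y),[X]\rangle .
\]
This is the form corresponding to Mi\v{s}\v{c}enko's symmetric structure.
\end{proof}

\begin{proposition}
The image of $\sigma(f)$ in $L^n(F)$ is the symmetric signature of $X$ for the
trivial group. In the dimensions of Theorem \ref{main}(2), its image in $W(F)$ is
the class of the intersection form.
\end{proposition}

\begin{proof}
Take $S$ soft. The image in $L^n(F)$ is represented by $E(S)_\pi$ with the form
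\[
\sum_g\beta(w\otimes x\otimes gy)=I(w\otimes\tr x\otimes\tr y).
\]
So the first assertion follows from Proposition \ref{filtration}(2).

The associated pairing on $\HH^{n/2}(X;\Pm)$ is $(x,y)\mapsto\int x\otimes y$.
The intersection form is obtained by applying the product $\Pm\otimes\Pm\to\Pt$
and then the augmentation $\HH^n(X;\Pt)=I^{\bar t}H_0(X;F)\to F$; see
\cite[Section 5.2]{GM} and \cite{FM3}. The product is a morphism of integrable
complexes. The augmentation equals $\int$, since both send a regular point to
$1$. Hence the two pairings agree.
\end{proof}

\begin{proposition}
Let $f:X\to B\pi$ and $f':Y\to B\pi'$ be global $F$-Witt maps with closed
domains. Then $f\times f'$ is a global $F$-Witt map and
$\sigma(f\times f')=\sigma(f)\cdot\sigma(f')$.
\end{proposition}

\begin{proof}
Choose soft models $S,T$ and integrals $I,I'$ for $\Sq S,\Sq T$. By (D4) and the
K\"unneth formula for sheaf cohomology with compact supports, $S\boxtimes T$ is a
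model with $E(S\boxtimes T)=E(S)\otimes E(T)$.

The complex $\Sq S\boxtimes\Sq T$ is integrable, and its global sections are
$\Gamma(X;\Sq S)\otimes\Gamma(Y;\Sq T)$. The map $I\otimes I'$ is an integral for
it, because $X_\reg\times Y_\reg$ has the product orientation. An equivariant
diagonal $\Delta:W\to W\otimes W$ gives a morphism of integrable complexes
\[
\Sq(S\boxtimes T)\to\Sq S\boxtimes\Sq T.
\]
Use the pullback of $I\otimes I'$ as the integral for $\Sq(S\boxtimes T)$. The
resulting form is $(\beta\otimes\beta')\circ\Delta$. By definition this is the
product of the two forms, and a product of nondegenerate forms is nondegenerate
\cite[Section 8]{Ra80}. Now apply Proposition \ref{welldefined}.
\end{proof}

In the next theorem, a homeomorphism preserves orientation if it does so where
both stratifications are regular. A stratified homotopy equivalence restricts to
a proper homotopy equivalence of regular parts. It preserves orientation if this
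restriction has degree one on each component.

\begin{theorem}\label{invariance}
Let $X$ and $Y$ be closed, let $f:X\to B\pi$ be a global $F$-Witt map, and let
$g:Y\to X$ be an orientation-preserving homeomorphism or stratified homotopy
equivalence. Then $fg$ is a global $F$-Witt map and $\sigma(fg)=\sigma(f)$.
\end{theorem}

\begin{proof}
By Proposition \ref{welldefined}, it suffices to show that the forms for $f$ and
$fg$ are homotopy equivalent.

If $g$ is a homeomorphism, use it to identify the underlying spaces. By (D3), one
soft complex $S$ is a model for both stratifications. Neither $E(S)$ nor $\mu$
involves the stratification. The two functionals $\int$ on $\HH^n(X;\Sq S)$ agree
on the image of $H_c^n(X_\reg\cap Y_\reg;F)$. This image is everything, by Lemma
\ref{count}, because $Y_\reg$ meets every component of $X_\reg$. So we may use
the same integral, and the forms are equal.

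For the second case, consider any stratified map $k:X'\to X$ of compact
pseudomanifolds. Lemma \ref{extension} gives a unique morphism
$k^*\Pm(X)\to\Pm(X')$ which is the identity on $X'_\reg$. Give $X'$ the pullback
of a cover of $X$. The lift of $k$ is a proper map, so we obtain
\[
k^*:\HH_c^*(\td X;\Pm)\to\HH_c^*(\td X';\Pm).
\]
By uniqueness these maps respect composition. The two end inclusions into
$X'\times[0,1]$ induce isomorphisms, since both the cover and the Deligne sheaf
are pulled back from $X'$. So a map which is stratified homotopic to the identity
induces an isomorphism, for every cover. Let $h$ be a stratified homotopy inverse
of $g$. In the sequence of maps $g^*,h^*,g^*$, both consecutive composites are
then isomorphisms. Hence all three maps are isomorphisms.

Now take injective models $S$ on $X$ and $T$ on $Y$, and represent the morphism
above by a chain map $g^*S\to T$. It induces a chain homotopy equivalence
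$u:E(S)\to E(T)$ and a chain map $v:\Gamma(X;\Sq S)\to\Gamma(Y;\Sq T)$. These
satisfy $\mu\circ\Sq u=v\circ\mu$. Under Lemma \ref{count}, the map $H^n(v)$ is
the pullback $H_c^n(X_\reg;F)\to H_c^n(Y_\reg;F)$, which preserves $\int$ by
hypothesis. So if $I$ is an integral for $\Sq T$, then $I\circ v$ is an integral
for $\Sq S$. With these choices $u$ preserves the forms.
\end{proof}

\begin{theorem}\label{bordism}
Let $X$ be compact of dimension $n$ with boundary $Y$, and let $f:X\to B\pi$ be a
global $F$-Witt map. Then $f|_Y$ is a global $F$-Witt map and $\sigma(f|_Y)=0$.
\end{theorem}

\begin{proof}
Let $S$ be as in Section \ref{duality}. Then $S|_Y$ is a soft model for $Y$. The
restriction $r:\Gamma_c(\td X;S)\to\Gamma_c(\td Y;S)$ is a surjection of homotopy
finite complexes with kernel $\Gamma_c(\td X^\circ;S)$. Since $\Sq S$ is soft,
there is also an exact sequence
\[
0\to\Gamma_c(X^\circ;\Sq S)\to\Gamma(X;\Sq S)\to\Gamma(Y;\Sq S)\to0.
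\]

Choose an integral $I$ on the first term and extend it to a linear functional
$\hat I$ on $\Gamma(X;\Sq S)^n$. Then $\hat I\circ d$ vanishes on the first term,
so it descends to a chain map $I':\Gamma(Y;\Sq S)\to F[1-n]$. On cohomology, $I'$
is the connecting homomorphism followed by $\int$. By Lemma \ref{count} we may
compute this on the manifold with boundary $X_\reg$, where it becomes
\[
H_c^{n-1}(Y_\reg;F)\xrightarrow{\delta}H_c^n(X^\circ_\reg;F)\to F.
\]
This is the boundary orientation, up to a sign depending only on $n$. So $\pm I'$
is an integral.

Define $\mu$ on $X$ by the same formula as before, and put $B=\hat I\circ\mu$ and
$\beta'=I'\circ\mu$. Then $B\circ d=\beta'\circ\Sq r$. The map \eqref{pair} is
$\mathcal D$, which is a quasi-isomorphism by Theorem \ref{universal}. Hence
$\beta'$ is nondegenerate and has class zero, and Proposition \ref{welldefined}
completes the proof.
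\end{proof}

The last part of Theorem \ref{main} follows, as it does in \cite{FM}, by an
argument of Weinberger.

\begin{corollary}
For a closed smoothly stratified Witt space over $B\pi$ and $F=\Q$, the image of
$\sigma(f)$ in $K_*(C_r^*\pi)\otimes\Q$ is the signature index class.
\end{corollary}

\begin{proof}
Both classes define homomorphisms on the bordism group of smoothly stratified
Witt spaces over $B\pi$. For the index class this is proved in \cite{ALMP}, and
for $\sigma$ it follows from additivity and Theorems \ref{invariance} and
\ref{bordism}. Smooth manifolds generate this group rationally
\cite[Proposition 7.3]{ALMP}. For them the two classes agree, by Proposition
\ref{manifold} and the theorem of Kasparov and Mi\v{s}\v{c}enko (see
\cite[Section 11]{ALMP}).
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Comparison with singular intersection chains}\label{comparison}

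Let $f:X\to B\pi$ be a global $F$-Witt map with $X$ closed. We recall the complex
used in \cite{FM}. For $V$ open in $X$ or $\td X$, put
$C(V)=I^{\bar n}C_*(V;F)$ and
\[
G_0(V)=I^{\bar0}C_*(V;F),\quad G_1(V)=I^QC_*(V\times V;F),\quad
G_2(V)=C(V)\otimes C(V).
\]
Here $Q(Z\times Z')=\bar n(Z)+\bar n(Z')$, increased by $2$ when both strata are
singular. The diagonal and the cross product give natural $\Z/2$-equivariant maps
\[
G_0\xrightarrow{\ \Delta\ }G_1\xleftarrow{\ \times\ }G_2,
\]
and the second is a quasi-isomorphism (\cite{Fr09}; see \cite[Theorem 3.1]{FM2}).
Let $\zeta\in G_0(\td X)_\pi$ be a cycle that projects to the fundamental class
of $X$ \cite[Section 5]{FM2}. Let $\psi:W\to G_2(\td X)_\pi$ be an equivariant
chain map such that $\times\circ\psi$ is equivariantly homotopic to
$\Delta\zeta\varepsilon$.

\begin{theorem}\label{agree}
Such $\zeta$ and $\psi$ exist and are unique up to homotopy. The pair
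$(C(\td X),\psi)$ is a symmetric Poincar\'e complex representing $\sigma(f)$.
\end{theorem}

The proof uses a lemma in which a homotopy colimit replaces the strict colimit of
\cite[Section 6]{FM}.

\begin{lemma}\label{cech}
Let $G$ be the intersection chain functor for any perversity, and let
$V_1,\dots,V_l$ be evenly covered open sets with union $V$. The augmentation from
the total \v{C}ech complex
$\bigoplus G(\td V_{i_0}\cap\dots\cap\td V_{i_k})$ to $G(\td V)$ is a chain
homotopy equivalence over $R$. Its source is free over $R$.
\end{lemma}

\begin{proof}
Freeness is clear. Let $A=V_1\cup\dots\cup V_{l-1}$ and $B=V_l$. By induction on
$l$, we may replace the \v{C}ech complex by the mapping cone of
\[
G(\td A\cap\td B)\to G(\td A)\oplus G(\td B).
\]
The second component is obtained from an inclusion of vector spaces by tensoring
with $R$. So the map is degreewise split injective, and its cone is homotopy
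equivalent to its cokernel $G(\td A)+G(\td B)$.

The inclusion of this sum in $G(\td A\cup\td B)$ is a chain homotopy equivalence
by the subdivision theorem \cite[Proposition 2.9]{Fr07}. The inverse and the
homotopies are defined there by choosing, for each singular simplex,
triangulations of its domain and of the prism on its domain, compatibly with
faces. The conditions on these choices are invariant under covering translations.
We make the choices in $X$ and lift them, so that all the maps are $R$-linear.
(This equivariance is also noted in \cite{FM}.)
\end{proof}

\begin{proof}[Proof of Theorem \ref{agree}]
Triangulate $X$ and cover it by the open stars of the vertices. Write
$\check C(G)=\bigoplus_sG(\St s)$ for the total \v{C}ech complex of a covariant
functor $G$, and $\check C^\bullet(P)$ for that of a complex of presheaves $P$.

\emph{Step 1: a local choice of $\psi$.}
Each $C(\St s)$ has finite-dimensional homology by (D1), so Lemma \ref{cech}
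shows that $C(\td X)$ is homotopy finite. It also gives
$G_0(\td X)_\pi\simeq\check C(G_0)\simeq G_0(X)$. Applied to $X\times X$ and to
$X$, it shows that $G_1(\td X)$ and $G_2(\td X)$ are homotopy equivalent to
nonnegatively graded free chain complexes over $R$. Hence $\times$ remains a
quasi-isomorphism on coinvariants. This proves existence and uniqueness.

The cross product is also a quasi-isomorphism on \v{C}ech complexes. So we can
choose a fundamental cycle $\zeta_0\in\check C(G_0)$ and an equivariant chain map
$\psi_0:W\to\check C(G_2)$ with $\times\circ\psi_0\simeq\Delta\zeta_0\varepsilon$.
Lifting each star to a sheet gives maps $\check C(G_i)\to G_i(\td X)_\pi$. We
take $\zeta$ and $\psi$ to be the images of $\zeta_0$ and $\psi_0$.

\emph{Step 2: comparison of the complexes.}
For a classical perversity, the presheaf $V\mapsto I^{\bar p}C_*(V;F)^*$
sheafifies to $P_{\bar t-\bar p}$ and computes its hypercohomology on each open
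set. This dual form of (D1) and (D2) is proved in \cite{FM3}. So for an injective
model $S$ we have natural quasi-isomorphisms $C(V)^*\to\Gamma(V;S)$. Let
\[
E'=\varinjlim_K\,C(\td X,\td X-K)^*,
\]
with $K$ compact. By the five lemma, $E'\to E(S)$ is a quasi-isomorphism.

We claim that the inclusion $E'\subset C(\td X)^\dagger$ is one too. Let
$L=\bigoplus_{\td s}C(\St\td s)$ be the \v{C}ech complex for the stars of
$\td X$. Let $N$ be the union of the stars of all but finitely many vertices. By
Mayer--Vietoris, $C(\td X,N)$ is computed by the quotient of $L$ formed by the
summands whose simplex contains an omitted vertex. The complements of such $N$
are cofinal among compact sets. Dualizing and passing to the limit gives a
quasi-isomorphism $E'\to\bigoplus_{\td s}C(\St\td s)^*$. The inclusion of this
sum in $L^\dagger$ is a quasi-isomorphism, by filtering as in Proposition
\ref{filtration}(3). So is $C(\td X)^\dagger\to L^\dagger$, by Lemma \ref{cech}.
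The claim follows.

\emph{Step 3: comparison of the forms.}
The complex $E'$ receives a quasi-isomorphism from a finite free complex, since
$E(S)$ does. It therefore suffices to show that $\beta$ and the form defined by
$\psi$ have homotopic pullbacks to $E'$.

Let $P(V)=\Sq(C(V)^*)$. Restricting to the stars of vertices and summing over
sheets gives a proper chain map $\nu:\Sq E'\to\check C^\bullet(P)$. The pullback
of $\psi$ is $\nu$ followed by evaluation on $\psi_0$. The pullback of $\beta$
also factors through $\nu$. Indeed,
$\Gamma(X;\Sq S)\to\check C^\bullet(\Sq S)$ is an injective quasi-isomorphism, so
$I$ extends to a chain map on its target. We thus have two chain maps
$\check C^\bullet(P)\to F[-n]$, and we need only show that they agree on $H^n$.

For any complex of presheaves with integrable sheafification, the map from
\v{C}ech cohomology to hypercohomology defines a natural functional $\int$ on
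$H^n\check C^\bullet$. The second of our chain maps induces this functional. Put
$P_i(V)=W\otimes_{F[\Z/2]}G_i(V)^*$ and consider
\[
P\longrightarrow P_2\xleftarrow{\ \times^*\ }P_1\xrightarrow{\ \Delta^*\ }P_0 .
\]
The first two maps are quasi-isomorphisms on stalks, and $P_0$ sheafifies to
$W\otimes_{F[\Z/2]}\Pt$. So these maps sheafify to morphisms of integrable
complexes.

For $P_0$, the functional $\int$ is evaluation on $\zeta_0\varepsilon$. To see
this, note that both factor through $H^n(G_0(X)^*)$. By Lemma \ref{count}, this
group is spanned by classes coming from pairs $(X,X-\{x\})$ with $x$ regular. On
such classes both functionals are evaluation on the local orientation.

By naturality, $\int$ for $P_1$ is evaluation on $\Delta\zeta_0\varepsilon$, or
equivalently on $\times\circ\psi_0$. The map $\times^*$ is a quasi-isomorphism on
every open set. Hence $\int$ for $P_2$, and therefore for $P$, is evaluation on
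$\psi_0$, as required.
\end{proof}

\end{document}
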